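\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathscr S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nr}[1]{[\![#1]\!]}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{defin}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}

\title{A short proof of uniform energy estimates\\ for the two-phase Euler equations\\ with small surface tension and density ratio}
\author{Claude}
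\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pusateri's energy estimates for two ideal fluids separated by a closed interface. Under the Rayleigh--Taylor sign condition, these estimates are uniform as the surface tension $\e^2$ and the outer density $\rho_-\le\e^{3/2}$ tend to zero. We treat each fluid on its own, by Green's formula in normal coordinates, and couple the two in a single quadratic identity. The proof uses only standard Sobolev and elliptic estimates. It allows vorticity, works for every integer Sobolev index $s>n/2+2$, and extends to $\rho_-\le c_0\e$.
\end{abstract}

\section{Introduction}

\subsection{Description of the problem}

A drop of ideal incompressible fluid of density $\rho_+$ fills a bounded domain $\Omega_t^+\subset\R^n$, $n\ge2$. A second fluid, of density $\rho_->0$, fills the exterior domain $\Omega_t^-$. Both domains are connected. Let $S_t$ be their common boundary, $N$ its unit normal pointing out of the drop, and $\kappa$ the sum of its principal curvatures. With $D_\pm=\partial_t+v_\pm\cdot\nabla$, the velocities and pressures satisfy
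\begin{equation}\tag{E}\label{E}
\rho_\pm D_\pm v_\pm=-\nabla p_\pm,\qquad \dive v_\pm=0\qquad\text{in }\Omega_t^\pm,
\end{equation}
\begin{equation}\tag{BC}\label{BC}
D_\pm\text{ is tangent to }\textstyle\bigcup_t\{t\}\times S_t,\qquad p_+-p_-=\e^2\kappa\quad\text{on }S_t .
\end{equation}
We keep $\rho_+$ fixed and take $0<\e\le1$. When $\e,\rho_-\to0$ one expects the motion of a drop in vacuum:
\begin{equation}\tag{E$_0$}\label{E0}
\rho_+D_+v_+=-\nabla p,\quad \dive v_+=0\quad\text{in }\Omega_t^+,\qquad p=0\quad\text{on }S_t,
\end{equation}
where $S_t$ is again carried by $v_+$. The pressure in \eqref{E0} is $\rho_+p^\star$, with
\[
-\Delta p^\star=\tr(\nabla v_+)^2\quad\text{in }\Omega_t^+,\qquad p^\star=0\quad\text{on }S_t .
\]
We use this definition of $p^\star$ for the two-phase problem too, and set $a=-\partial_Np^\star$. The Rayleigh--Taylor sign condition on the initial data is
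\begin{equation}\tag{RT}\label{RT}
a\ge a_0>0\qquad\text{on }S_0 .
\end{equation}

Problem \eqref{E0} can be ill-posed without \eqref{RT} \cite{Eb1}. Its local theory was developed by Wu \cite{Wu} for irrotational flows, and in \cite{Li,CoS,SZ1,IPTT} with vorticity. The two-phase problem is ill-posed for $\e=0$ because of the Kelvin--Helmholtz instability \cite{Eb2}, and it is locally well-posed for $\e>0$ \cite{Am,CCS1,SZ2,SZ3}. The limit $\e\to0$ for a single fluid is treated in \cite{AM,SZ1}, and the limit $\rho_-\to0$ with $\e$ fixed in \cite{CCS2,P1}.

Pusateri \cite{P2} obtained estimates uniform in both parameters when $\rho_-\le\e^{3/2}$. Lannes \cite{La} then reached the threshold $\rho_-\lesssim\e$ suggested by the linear theory, for irrotational layers separated by a graph, using a symbolic calculus for the Dirichlet--Neumann operators. Our purpose is to give a simpler proof of the theorem of \cite{P2}.

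Section \ref{idea} explains the method, and Section \ref{statements} defines the energy and states the results. The proof of the uniform bound runs from Section \ref{prelim} to Section \ref{closing}. Section \ref{compare} translates it to the energy used in \cite{P2}, and Section \ref{limit} passes to the limit. The appendix lists the standard facts we use and proves one commutator lemma.

\subsection{The approach: one fluid at a time}\label{idea}

This subsection is motivation and is not used in the proofs. To leading order, a small normal displacement $h$ of the interface obeys
\begin{equation}\label{model}
\rho_+\N_+^{-1}D_+^2h+\rho_-\N_-^{-1}D_-^2h+\rho_+ah-\e^2\Delta_Sh=0,
\end{equation}
where $\N_\pm$ are the Dirichlet--Neumann operators. The method of \cite{P2} amounts to solving \eqref{model} for $D_+^2h$. This brings in the two-phase operator $\bar\N=(\rho_+\N_+^{-1}+\rho_-\N_-^{-1})^{-1}$. The energy is then built from powers of $\Delta_S\bar\N$, and its estimate requires the high-order operator calculus of \cite{SZ1,SZ2} and a term-by-term analysis of the shear $U=v_+-v_-$.

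We leave the two inertial terms apart and multiply \eqref{model} by $D_+h$. If $(\cdot,\cdot)_-$ is the quadratic form of $\N_-^{-1}$, the outer fluid contributes
\begin{align*}
(D_-^2h,D_+h)_-&\approx\frac{d}{dt}\Big[(D_-h,D_+h)_--\tfrac12(D_-h,D_-h)_-\Big]\\
&=\frac12\frac d{dt}\Big[(D_+h,D_+h)_--(\nabla_Uh,\nabla_Uh)_-\Big].
\end{align*}
To see this, differentiate the first product along $D_-$ and the second along $D_+$. This identity is our whole analysis of the Kelvin--Helmholtz term.

To reach high norms we take $h=\Lambda^{s-2}\kappa$, where $\Lambda=(1-\Delta_S)^{1/2}$. Powers of $\Lambda$ commute exactly with the capillary term. They nearly commute with each $\N_\pm$, because at distance $r$ from the interface the Euclidean metric is a product up to $O(r)$, and on a harmonic function a factor $r$ is worth one derivative. The error carries one factor $\e^{-1}$. Outside the drop it is absorbed by $\rho_-\le\e$, and inside by the smallness of the pressure on the interface. We never differentiate a Dirichlet--Neumann operator in high norms, and $\bar\N$ plays no part in the uniform bound.

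Several ingredients are borrowed. The use of $\kappa$ as the unknown, the neighbourhood $\cS$, the statement of Lemma \ref{divcurl}, and the harmonic extension of $N$ in Lemma \ref{taylor} come from Shatah and Zeng \cite{SZ1,SZ2}. They also prove a version of Lemma \ref{green}(a), by factoring $\N_\pm^2+\Delta_S$. For smooth boundaries, the comparison and near commutation of $\N_\pm$ with $\Lambda$ are classical; see \cite{GKLP}. Our correction $\K$ corresponds to the extra energy of \cite{P2} and to the shear term of \cite{La}, and we absorb it by interpolation as those papers do.

\section{Theorems on Energy Estimates}\label{statements}

Fix an integer $s>\frac n2+2$.

\begin{defin}
Let $S_*$ be a compact connected hypersurface of class $H^s$, and let $d_*>0$ be small. We denote by $\cS$ the set of hypersurfaces $\gamma(S_*)$ with $|\gamma-\id|_{H^{s-1/2}(S_*)}<d_*$.
\end{defin}

We assume that $S_0=\gamma_0(S_*)$ with $|\gamma_0-\id|_{H^{s-1/2}(S_*)}\le d_*/2$; for instance, $S_*=S_0$. A \emph{solution} on $[0,T_1]$ is one for which $S_t$, $v_\pm$ and $\nabla p_\pm$ are continuous in time with values in $H^{s+1}$, $H^s$ and $L^2$ respectively. We normalize the pressure by $\int_{S_t}p_-=0$.

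On $S=S_t$ we write $\delta=\nabla-N\partial_N$ for the tangential gradient, so that $\Pi=\delta N$ is the second fundamental form and $\Delta_S=\delta\cdot\delta$. The pairing of $L^2(S)$ is $\la\cdot,\cdot\ra$, and
\[
\Lambda=(1-\Delta_S)^{1/2},\qquad |f|_\sigma=\|\Lambda^\sigma f\|_{L^2(S)},\qquad \|F\|_j=\|F\|_{H^j(\Omega^\pm)},\qquad\omega_\pm=\curl v_\pm .
\]
For $w\in H^{-1/2}(S)$, let $\Phi_\pm w\in H^1(\Omega^\pm)$ solve $\Delta\Phi=\Phi$ with $\pm\partial_N\Phi=w$, and put
\[
(w',w)_\pm=\la w',\Phi_\pm w\ra .
\]
This is the scalar product of the dual of $H^1(\Omega^\pm)$. By the trace theorem, $(w,w)_\pm\simeq|w|_{-1/2}^2$ uniformly in $\cS$.

\begin{defin}
With $h=\Lambda^{s-2}\kappa$ and $w_\pm=\Lambda^{s-2}D_\pm\kappa$, the energy and its Kelvin--Helmholtz correction are
\begin{align*}
\E&=\frac{\rho_+}2(w_+,w_+)_++\frac{\rho_-}2(w_+,w_+)_-+\frac{\rho_+}2\la ah,h\ra+\frac{\e^2}2|h|_1^2,\\
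\K&=\frac{\rho_-}2(w_+-w_-,w_+-w_-)_- .
\end{align*}
The norm to be controlled, and its part governed by transport equations, are
\begin{align*}
\M&=|\kappa|_{s-2}+\e|\kappa|_{s-1}+\|v_+\|_s+\|v_-\|_{s-1}+\sqrt\e\,\|v_-\|_s,\\
\cL&=\|v_+\|_{s-2}+\|v_-\|_{s-2}+\|\omega_+\|_{s-1}+\|\omega_-\|_{s-2}+\sqrt\e\,\|\omega_-\|_{s-1}.
\end{align*}
\end{defin}

We also recall the energy of \cite{P2}, defined for $s=3k$. Let $\bar\N f=\partial_N\phi_+=\partial_N\phi_-$, where $\phi_\pm$ are harmonic, $\nabla\phi_\pm\in L^2$, and $\rho_+\phi_+-\rho_-\phi_-=f$ on $S$. Set
\[
\bar\rho=\rho_++\rho_-,\qquad g=(-\bar\N\Delta_S)^{k-1}\bar\N\kappa,\qquad g'=(-\Delta_S\bar\N)^{k-1}D_+\kappa .
\]
Then
\begin{equation}\label{EP}
E=E_S+\|\omega_+\|_{s-1}^2+\e\|\omega_-\|_{s-1}^2,\qquad
E_S=\frac12\la\bar\N g',g'\ra+\frac{\e^2}2|\delta g|_0^2+\frac{\bar\rho}2\la ag,g\ra .
\end{equation}

\begin{pro}\label{coercive}
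If $S\in\cS$ and $a\ge a_0/2$, then $\M\le C(1+\cL)(1+\E^{1/2})$, where $C$ depends only on $n,s,\rho_+,\cS$ and $a_0$.
\end{pro}

\begin{teo}[\bf Energy estimates]\label{main}
Given $M_0,a_0>0$, there are $T,C_0>0$ and $c_0\in(0,1]$, depending only on $n,s,\rho_+,\cS,M_0,a_0$, with the following property. Consider a solution of \eqref{E}--\eqref{BC} on $[0,T_1]$ that satisfies \eqref{RT}, $\M(0)\le M_0$, and
\begin{equation}\label{cond}
\rho_-\le\max\{\e^{3/2},c_0\e\}.
\end{equation}
Then for $0\le t\le\min\{T,T_1\}$,
\begin{equation}\label{uniform}
S_t\in\cS,\qquad a\ge a_0/2,\qquad\M(t)\le C_0 .
\end{equation}
If $s=3k$ and $\rho_-\le\e^{3/2}$, then on the same interval
\begin{equation}\label{ineq}
E(t)\le3E(0)+C_1\qquad\text{and}\qquad E(t)\le C_0,
\end{equation}
where $C_1$ depends only on $n,s,\rho_+,\cS$ and the $H^{s-3/2}(\R^n\smallsetminus S_0)$ norm of $v(0)$.
\end{teo}

We add some remarks.
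\begin{enumerate}
\item This contains the main theorem of \cite{P2}. The set $\cS$ is the set $\Lambda_0$ of that paper, and the bound $|\kappa|_{s-5/2}\le L$ holds throughout $\cS$. The inequality there has an additional polynomial term under a time integral, which our choice of $T$ makes unnecessary.
\item We have made explicit three points that are implicit in \cite{P2}. The energy $E$ is finite only for interfaces of class $H^{s+1}$. The time $T$ depends on the initial energy and on $a_0$. All the conclusions are obtained under the sign condition and the condition on $\rho_-$.
\item As in \cite{P2}, the theorem is an a priori estimate; for existence see \cite{SZ3}. The range $\rho_-\le c_0\e$ has the scaling of Lannes's criterion, but we do not compute the best $c_0$.
\end{enumerate}

\begin{cor}[\bf Convergence of solutions]\label{conv}
Fix $S_0\in H^{s+1}$ and $v(0)\in H^s$ satisfying \eqref{RT}. Consider solutions on $[0,T_1]$ with these data and with parameters $\e_m,\rho_-^m\to0$ satisfying \eqref{cond}. Let $u^m$ be the flow of $v_+^m$. Then, uniformly on $[0,\min\{T,T_1\}]$,
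\[
u^m\to u\ \text{ in }H^s(\Omega_0^+),\qquad v_+^m\circ u^m\to\partial_tu\ \text{ in }H^{s'}(\Omega_0^+)\quad(s'<s),
\]
where $u$ is the flow of the classical solution of \eqref{E0} with the same data.
\end{cor}

\section{Proofs of the statements}

\subsection{Preliminary estimates}\label{prelim}

From now on $S\in\cS$ and $\rho_-\le\e\le1$. Constants $C$ depend only on $n,s,\rho_+,\cS$. The letter $Q$ denotes a continuous nondecreasing function of $\M$, determined by the same quantities. We write $O(Z)$ for a number bounded by $QZ$, and $O_\sigma(Z)$ for a function $f$ with $|f|_\sigma\le QZ$. To justify the computations at the stated regularity we use
\[
P_j=(1+\theta\Lambda^2)^{-1}\Lambda^j,\qquad0<\theta\le1 .
\]
No constant depends on $\theta$.

We first note that
\begin{equation}\label{Pi}
|N|_{s-1}+|\Pi|_{s-2}+\sqrt\e\,|\Pi|_{s-3/2}+\e|\Pi|_{s-1}\le Q .
\end{equation}
The first two bounds follow from $\Delta_SN=\delta\kappa-|\Pi|^2N$. For the last, apply $\delta$ to this identity and commute it with $\Delta_S$ by Lemma \ref{comm}, with $j=2$, $m=s-2$, $\sigma=s-3$. The third follows by interpolation.

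The next lemma contains everything we need about normal derivatives.

\begin{lem}[\bf Green's formula]\label{green}
Let $\Omega=\Omega^\pm$ and $\nu=\pm N$. Let $\|\cdot\|_j'$ be the $H^j$ norm on the layer of points of $\Omega$ within distance $r_0$ of $S$, where $r_0=r_0(\cS)$ is small.

\emph{(a)} For integers $1\le j\le s-1$,
\[
|\partial_\nu F-\Lambda F|_{j-1/2}\le Q\big(\|F\|_j'+\|\Delta F\|_{j-1}'\big),
\]
and $Q$ can be replaced by $C$ if $j\le s-2$.

\emph{(b)} For $w\in H^{-1/2}(S)$,
\[
\big|(P_s\partial_\nu F,w)_\pm-\la P_sF,w\ra\big|\le Q\big(\e^{-1}\|F\|_{s-1}'+\|\Delta F\|_{s-1}'\big)|w|_{-1/2}.
\]
\end{lem}

\begin{proof}
Parametrize the layer by $(x,r)\mapsto x-r\nu(x)$, with $x\in S$ and $0<r<r_0$. Put $\partial=(\partial_r,\delta)$ and $\nr F_\sigma^2=\int_0^{r_0}|F|_\sigma^2\,dr$. By the chain rule, $\partial F$ is $\nabla F$ times a matrix that is polynomial in $N$ and $r\Pi$. Induction on $j$ and the product estimate give
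\[
\nr F_j+\nr{\partial F}_{j-1}\le Q\|F\|_j'\qquad(j\le s-1),
\]
with $C$ in place of $Q$ if $j\le s-2$.

In these coordinates the volume density is $\det(I-r\delta\nu)=1+rb$. The matrix of the Dirichlet form is block diagonal, with radial entry $1+rb$ and tangential block $(1+rb)(I-r\delta\nu)^{-2}$. Write it as $I+rB$. Then $B$ is symmetric and is a smooth function of $r$ and $\Pi$, so \eqref{Pi} gives
\[
|B|_{s-5/2}\le C,\qquad|B|_{s-2}\le Q,\qquad|B|_{s-1}\le\e^{-1}Q .
\]
Let $\chi(r)$ be a cutoff equal to $1$ near $0$ and to $0$ near $r_0$, so that $|\chi'|\le Cr$. Green's formula reads
\begin{equation}\label{G}
\la\partial_\nu F,\Psi|_{r=0}\ra=\int_0^{r_0}\Big(\la(I+rB)\partial F,\partial(\chi\Psi)\ra+\chi\la(1+rb)\Delta F,\Psi\ra\Big)dr .
\end{equation}

(a) Take $\Psi=e^{-r\Lambda}\phi$, where $\phi$ is a finite combination of eigenfunctions of $\Lambda$. Since $(\partial_r^2+\Delta_S)\Psi=\Psi$,
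\[
\la\Lambda F,\phi\ra=\int_0^{r_0}\Big(\la\partial(\chi F),\partial\Psi\ra+\chi\la F,\Psi\ra\Big)dr .
\]
Subtract this from \eqref{G}. The terms $\chi\la\partial F,\partial\Psi\ra$ cancel. Each remaining term pairs one of $F,\partial F,\Delta F$, possibly multiplied by an entry of $B$, with $\Psi$ or $r\partial\Psi$. The first factor is controlled in $\nr\cdot_{j-1}$ by the right side of (a). For the second, integration in $r$ on each eigenspace gives
\[
\nr\Psi_{1-j}+\nr{r\partial\Psi}_{1-j}\le C|\phi|_{1/2-j}.
\]
Part (a) follows by duality.

(b) Let $\Phi=\Phi_\pm w$ and $P=P_s$. Caccioppoli's inequality for $\Delta\nabla\Phi=\nabla\Phi$ gives $\|r\nabla\Phi\|_1'\le C\|\Phi\|_1$. Hence
\begin{equation}\label{cacc}
\nr\Phi_1+\nr{r\partial\Phi}_1+\nr{r\Phi}_2\le C|w|_{-1/2}.
\end{equation}
Apply \eqref{G} with $(F,\Psi)$ replaced by $(F,P\Phi)$ and by $(\Phi,PF)$, and subtract. This is legitimate because $P$ has order $s-2$ for $\theta>0$: the function $PF$ is in $H^1$, and for $P\Phi$ one truncates in the spectrum of $\Lambda$ and passes to the limit. On the left we obtain the quantity to be estimated.

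On the right, $\la\partial F,\partial P\Phi\ra=\la\partial\Phi,\partial PF\ra$, because $P$ is self-adjoint and commutes with $\partial_r$ and $\Delta_S$. The terms containing $\chi rB$ combine to
\begin{equation}\label{principal}
\chi\big\la B\partial F,\,r[\partial,P]\Phi\big\ra+\chi\big\la[P,B]\partial F-B[\partial,P]F,\;r\partial\Phi\big\ra .
\end{equation}
Here $[\partial_r,P]=0$. By Lemma \ref{comm}, with $m=s-\frac32$ for $\delta$ and $m=s-2$ for $B$, the maps
\[
[\delta,P]:H^2\to H^{2-s},\qquad[\delta,P]:H^{s-1}\to H^{-1},\qquad[P,B]:H^{s-2}\to H^{-1}
\]
have norm at most $\e^{-1}Q$. With \eqref{cacc}, the integral of \eqref{principal} is at most $\e^{-1}Q\|F\|'_{s-1}|w|_{-1/2}$.

Up to sign, the other terms are
\[
\chi\la\Delta F,P\Phi\ra,\quad\big\la\chi rb\,\Delta F+\chi'(1+rb)\partial_rF,\,P\Phi\big\ra,\quad\big\la(1+rb)(\chi\Phi+\chi'\partial_r\Phi),\,PF\big\ra .
\]
Use \eqref{cacc} and the dualities $H^{s-1}\times H^{1-s}$, $H^{s-2}\times H^{2-s}$ and $H^1\times H^{-1}$ respectively. Their integrals are at most $Q(\|F\|'_{s-1}+\|\Delta F\|'_{s-1})|w|_{-1/2}$.
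\end{proof}

Set $q_\pm=p_\pm/\rho_\pm$ and $q_0=q_+-p^\star$. Then $D_\pm v_\pm=-\nabla q_\pm$, the function $q_0$ is harmonic, and
\begin{equation}\label{jump}
\rho_+q_0-\rho_-q_-=\e^2\kappa\qquad\text{on }S .
\end{equation}

\begin{lem}[\bf Pressure]\label{pressure}
We have
\[
\|p^\star\|_s+\|\nabla q_\pm\|_{s-2}+\|q_-\|'_{s-1}+\sqrt\e\,\|\Delta q_-\|_{s-1}\le Q,\qquad\|q_0\|_{s-1}\le\e Q .
\]
\end{lem}

\begin{proof}
Since $\Delta q_\pm=-\tr(\nabla v_\pm)^2$, the product estimates bound $\|\Delta q_\pm\|_{s-2}$ and $\sqrt\e\|\Delta q_-\|_{s-1}$ by $Q$. The bound for $p^\star$ follows from \eqref{ell}.

The normal velocity is continuous across $S$, so $\int v\cdot\nabla\zeta=0$ for $\zeta\in C_c^\infty(\R^n)$. Differentiating in time gives
\begin{equation}\label{weak}
\int_{\R^n\smallsetminus S}(\nabla q+v\cdot\nabla v)\cdot\nabla\zeta\,dx=\big\la(v\cdot N)U,\delta\zeta\big\ra,
\end{equation}
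where $U=v_+-v_-$ is tangent to $S$. By density, this holds whenever $\nabla\zeta\in L^2(\R^n)$.

Let $\zeta$ equal $q_-$ in $\Omega^-$ and be harmonic in $\Omega^+$. Since $q_-$ has mean zero on $S$, we have $\|\nabla\zeta\|_{L^2(\R^n)}\le C\|\nabla q_-\|_0$. The function $q_+-(\rho_-/\rho_+)\zeta$ has boundary value $\e^2\kappa/\rho_+$ and the same Laplacian as $q_+$, so its $H^1(\Omega^+)$ norm is at most $Q$. Therefore \eqref{weak} yields
\[
\|\nabla q_-\|_0^2+\frac{\rho_-}{\rho_+}\|\nabla\zeta\|_{L^2(\Omega^+)}^2\le Q\|\nabla q_-\|_0 .
\]
Thus $\|\nabla q_\pm\|_0+\|q_\pm\|_1'\le Q$.

Integrating by parts in \eqref{weak} shows that the jump of $N\cdot(\nabla q+v\cdot\nabla v)$ is $-\delta\cdot((v\cdot N)U)$. Hence $\partial_Nq_+-\partial_Nq_-=O_{s-5/2}(1)$. Suppose that $\|q_\pm\|_j'\le Q$ for some $1\le j\le s-2$. Lemma \ref{green}(a), used on both sides, gives $\Lambda(q_++q_-)=O_{j-1/2}(1)$. With \eqref{jump} we get $|q_\pm|_{j+1/2}\le Q$, and then $\|\nabla q_\pm\|_j+\|q_\pm\|'_{j+1}\le Q$ by \eqref{ell}. Induction gives the bounds for $q_\pm$.

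Finally, $\|q_0\|_{s-1}\le C(\rho_-|q_-|_{s-3/2}+\e^2|\kappa|_{s-3/2})\le\e Q$.
\end{proof}

\begin{lem}[\bf The Taylor coefficient]\label{taylor}
We have $|a|_{s-3/2}+\|D_+a\|_{L^\infty}\le Q$, and
\begin{equation}\label{akappa}
\Lambda a+a\kappa=O_{s-3/2}(1).
\end{equation}
\end{lem}

\begin{proof}
The first bound is a trace estimate. With $v=v_+$, the function $D_+p^\star$ vanishes on $S$ and satisfies
\[
\Delta D_+p^\star=2\nabla v:\nabla^2(q_++p^\star)+2\tr(\nabla v)^3+\Delta v\cdot\nabla p^\star .
\]
The right side is bounded by $Q$ in $H^{s-3}$, so $\|D_+p^\star\|_{s-1}\le Q$. Since $H^{s-2}\subset L^\infty$, this bounds $D_+a$.

Let $X$ be the harmonic extension of $N$ to $\Omega^+$, and let $G=X\cdot\nabla p^\star$. Then $G=-a$ on $S$, and
\[
\|X\|_{s-1}+\|G\|_{s-1}\le Q,\qquad\|\Delta G\|_{s-2}=\|2\nabla X:\nabla^2p^\star+X\cdot\nabla\Delta p^\star\|_{s-2}\le Q .
\]
Lemma \ref{green}(a) gives $\partial_NG=-\Lambda a+O_{s-3/2}(1)$. On the other hand, \eqref{split} gives
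\[
\partial_NG=\Delta p^\star+a\kappa-\tfrac12a\,\partial_N|X|^2\qquad\text{on }S .
\]
Now $|X|^2=1$ on $S$ and $\Delta|X|^2=2|\nabla X|^2\in H^{s-2}$, so $|X|^2$ is bounded in $H^s$. The first and third terms on the right are therefore $O_{s-3/2}(1)$.
\end{proof}

\begin{lem}[\bf One equation for each fluid]\label{curv}
We have
\begin{align*}
D_+^2\kappa&=-\Lambda^2\partial_Nq_0-\Lambda(a\kappa)+O_{s-5/2}(1),\\
D_-^2\kappa&=-\Lambda^2\partial_Nq_-+O_{s-5/2}(\e^{-1/2}).
\end{align*}
\end{lem}

\begin{proof}
Drop the subscript $\pm$ and apply $D$ to the formula $D\kappa=\kappa'[v]$ of \eqref{kprime}. By \eqref{rules}, $D^2\kappa-\kappa'[Dv]$ is a sum of terms $\delta v\,\delta\delta v$ and $\Pi\,\delta v\,\delta v$, with coefficients polynomial in $N$. Since $H^{s-5/2}(S)$ is an algebra, and $Dv=-\nabla q$,
\[
D^2\kappa=\Delta_S\partial_Nq-\nabla q\cdot\Delta_SN+O_{s-5/2}\big(\|v\|_{s-1}\|v\|_s\big).
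\]
Here $\partial_Nq=O_{s-5/2}(1)$, so $\Delta_S$ can be replaced by $-\Lambda^2$ in the first term. Also $\Delta_SN=O_{s-5/2}(\e^{-1/2})$ by \eqref{Pi}. This proves the second formula.

For the first, write $q_+=q_0+p^\star$. The term $\nabla q_0\cdot\Delta_SN$ is $O_{s-5/2}(1)$ because $\|q_0\|_{s-1}\le\e Q$. So is $\nabla p^\star\cdot\Delta_SN=a|\Pi|^2$. Finally, $-\Lambda^2\partial_Np^\star=\Lambda^2a$, and we apply \eqref{akappa}.
\end{proof}

\subsection{Proof of Proposition \ref{coercive}}

\begin{lem}\label{divcurl}
For $j\in\{s-1,s\}$ and a vector field $z\in H^j(\Omega^\pm)$,
\[
\|z\|_j\le C\big(|\kappa'[z]|_{j-5/2}+\|\dive z\|_{j-1}+\|\curl z\|_{j-1}+\|z\|_{j-1}\big).
\]
\end{lem}

\begin{proof}
Call the bracket $Z$, so that $\|\Delta z\|_{j-2}\le CZ$. Extend $N$ to a field $X$ with $\|X\|_{s-1}\le C$, and set $G=(X\cdot\nabla)z$ and $\beta=X\cdot G$. By the product estimates, $G$ and $\beta$ are bounded by $CZ$ in $H^{j-2}$, and their Laplacians are bounded by $CZ$ in $H^{j-3}$. Modulo terms bounded by $CZ$ in $H^{j-5/2}(S)$, formulas \eqref{split} and \eqref{kprime} give
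\[
\partial_N\beta\equiv N\cdot\nabla^2z(N,N)\equiv-N\cdot\Delta_Sz\equiv\kappa'[z]\equiv0 .
\]
Using the bound on the curl, we also have
\[
\partial_NG_i\equiv N_kN_l\,\partial_k\partial_lz_i\equiv N_kN_l\,\partial_k\partial_iz_l\equiv\partial_i\beta .
\]
Finally $\partial_Nz=G$ on $S$. Three applications of the Neumann estimate \eqref{ell} now bound $\|\beta\|_{j-1}$, then $\|G\|_{j-1}$, and then $\|z\|_j$ by $CZ$.
\end{proof}

By the definition of $\E$ and interpolation,
\[
|D_+\kappa|_{s-5/2}+|\kappa|_{s-2}+\sqrt\e\,|\kappa|_{s-3/2}+\e|\kappa|_{s-1}\le C\E^{1/2},
\]
where $C$ now also depends on $a_0$. Moreover $\kappa'[v_\pm]=D_\pm\kappa$, and
\begin{equation}\label{shear}
|D_+\kappa-D_-\kappa|_\sigma=|U\cdot\delta\kappa|_\sigma\le C\big(\|v_+\|_{s-2}+\|v_-\|_{s-2}\big)|\kappa|_{\sigma+1}
\end{equation}
for $\sigma=s-\frac72$ and $\sigma=s-\frac52$. Lemma \ref{divcurl} with $j=s-1$ therefore bounds $\|v_\pm\|_{s-1}$ by $C(1+\cL)(1+\E^{1/2})$. With $j=s$ it gives the same bound for $\|v_+\|_s$ and $\sqrt\e\|v_-\|_s$. \qed

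\subsection{Proof of Theorem \ref{main}}

\subsubsection{Evolution of the energy}

\begin{pro}\label{evol}
As long as $S_t\in\cS$, we have $|(\E-\K)(t)-(\E-\K)(0)|\le\int_0^tQ\,dt'$.
\end{pro}

\begin{proof}
Let $P=P_{s-2}$, and redefine $h=P\kappa$ and $w_\pm=PD_\pm\kappa$ in $\E$ and $\K$. It is enough to prove $\frac d{dt}(\E-\K)=O(1)$ and then let $\theta\to0$. For $\theta>0$ we have $h\in H^3$, $w_\pm\in H^{3/2}$ and $PD_\pm^2\kappa\in H^{-1/2}$, so all the pairings below make sense.

\smallskip\noindent\emph{Step 1: differentiating the scalar products.}
For $D=D_+$ or $D=D_-$, and for either of the two scalar products,
\begin{equation}\label{transport}
\frac d{dt}(w',w)=(Dw',w)+(w',Dw)+O\big(|w'|_{-1/2}|w|_{-1/2}\big).
\end{equation}
Indeed, extend the velocity in $D$ to a field $V$ on the domain in question, with $\|V\|_{s-1}\le Q$. Pull back by the flow of $V$ the formula
\[
\tfrac12(w,w)=\max_\Psi\big\{\la w,\Psi\ra-\tfrac12\|\Psi\|_1^2\big\}.
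\]
Its derivative is computed with the maximizer $\Phi=\Phi_\pm w$ held fixed. It equals $\la Dw+w\,\delta\cdot V,\Phi\ra$, up to an error $C\|\nabla V\|_{L^\infty}\|\Phi\|_1^2$. Since $\delta\cdot V\in H^{s-5/2}$ is a multiplier on $H^{-1/2}$, polarization gives \eqref{transport}.

\smallskip\noindent\emph{Step 2: commutators.}
We have $|D_\pm\kappa|_{s-5/2}\le C\|v_\pm\|_s$, so
\[
|w_+|_{-1/2}+\sqrt\e\,|w_-|_{-1/2}+|h|_0+\e|h|_1\le Q .
\]
By Lemma \ref{comm} with $m=s-\frac32$, the map $[D_\pm,P]:H^{\sigma+s-2}\to H^\sigma$ has norm at most $C\|v_\pm\|_s$ for $-\frac12\le\sigma\le1$. Also $[D_+,D_-]=Y\cdot\delta$, where
\[
Y=D_+v_--D_-v_+=\nabla q_+-\nabla q_-+(U\cdot\delta)(v_++v_-)=O_{s-5/2}(1).
\]
In particular $[D_+,D_-]\kappa=O_{s-5/2}(\e^{-1/2})$. It follows that
\begin{equation}\label{comms}
\begin{aligned}
D_+w_+&=PD_+^2\kappa+O_{-1/2}(1),& D_+w_--D_-w_+&=O_{-1/2}(\e^{-1/2}),\\
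D_-w_-&=PD_-^2\kappa+O_{-1/2}(\e^{-1}),& |D_+h-w_+|_0+\e|D_+h-w_+|_1&\le Q .
\end{aligned}
\end{equation}

\smallskip\noindent\emph{Step 3: the balance of forces.}
Note that $P\Lambda^2=P_s$, and that the outward normal of $\Omega^-$ is $-N$. Lemmas \ref{curv}, \ref{green}(b) and \ref{pressure} give
\begin{align*}
(PD_+^2\kappa,w_+)_+&=-\la P_sq_0,w_+\ra-\la P(a\kappa),\Lambda\Phi_+w_+\ra+O(1),\\
(PD_-^2\kappa,w_+)_-&=\la P_sq_-,w_+\ra+O(\e^{-1}).
\end{align*}
Lemma \ref{comm} with $m=s-\frac52$ gives $P(a\kappa)=ah+O_{1/2}(1)$. Lemma \ref{green}(a) with $j=1$ gives $\Lambda\Phi_+w_+=w_++O_{1/2}(1)$. Hence $\la P(a\kappa),\Lambda\Phi_+w_+\ra=\la ah,w_+\ra+O(1)$.

Multiply the two lines by $\rho_+$ and $\rho_-$ and add them. By \eqref{jump} and $\rho_-\le\e$,
\begin{equation}\label{balance}
\rho_+(PD_+^2\kappa,w_+)_++\rho_-(PD_-^2\kappa,w_+)_-+\la\rho_+ah+\e^2\Lambda^2h,w_+\ra=O(1).
\end{equation}

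\smallskip\noindent\emph{Step 4: conclusion.}
Write
\[
\E-\K=\frac{\rho_+}2(w_+,w_+)_++\rho_-\Big[(w_-,w_+)_--\frac12(w_-,w_-)_-\Big]+\frac12\Big[\rho_+\la ah,h\ra+\e^2|h|_1^2\Big].
\]
By \eqref{transport} and \eqref{comms}, the derivative of the first term is $\rho_+(PD_+^2\kappa,w_+)_++O(1)$.

In the first bracket, use \eqref{transport} with $D_-$ for the first product and with $D_+$ for the second. The derivative of the bracket is
\[
(D_-w_-,w_+)_-+(w_-,D_-w_+-D_+w_-)_-+O(\e^{-1})=(PD_-^2\kappa,w_+)_-+O(\e^{-1}).
\]

The last term is $\frac12\int_S(\rho_+ah^2+\e^2h^2+\e^2|\delta h|^2)$. Since $D_+a$ and $\nabla v_+$ are bounded, its derivative is $\la\rho_+ah+\e^2\Lambda^2h,D_+h\ra+O(1)$. By \eqref{comms} we may replace $D_+h$ by $w_+$.

The sum of the three derivatives is thus the left side of \eqref{balance} plus $O(1+\rho_-/\e)$, which is $O(1)$.
\end{proof}

\subsubsection{The energy inequality}\label{closing}

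Let $u$ be the flow of $v_+$ and $\gamma_t=u(t)\circ\gamma_0$. While $|\gamma_t-\id|_{H^{s-1/2}}<d_*$, we have $|\partial_t\gamma_t|_{H^{s-1/2}}\le C\|v_+\|_s$. The standard estimates for the transport equations $Dv=-\nabla q$ and $D\omega=-\omega\nabla v-(\nabla v)^T\omega$ give, in each fluid,
\[
\Big|\frac d{dt}\|v\|_{s-2}\Big|\le C\|v\|_{s-1}^2+\|\nabla q\|_{s-2},\qquad
\Big|\frac d{dt}\|\omega\|_j\Big|\le C\|v\|_{s-1}\|v\|_{j+1}\quad(j=s-2,\,s-1).
\]
Combine these with Lemmas \ref{pressure} and \ref{taylor} and Proposition \ref{evol}. For a suitable $Q$, each of the following changes by at most $I(t)=\int_0^tQ\,dt'$ between times $0$ and $t$:
\[
\gamma_t\text{ in }H^{s-1/2},\qquad a\circ\gamma_t\text{ in }L^\infty,\qquad\text{each term of }\cL\text{ and its square},\qquad\E-\K .
\]

Let $\iota=\min\{1,d_*/4,a_0/2\}$, and work on the maximal interval on which $|\gamma_t-\id|_{H^{s-1/2}}<d_*$ and $I(t)<\iota$. There $|\gamma_t-\id|_{H^{s-1/2}}\le3d_*/4$, $a\ge a_0/2$ and $\cL\le\cL(0)+5$. Below, $C_1$ denotes constants with the dependence stated in the theorem.

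By \eqref{shear}, $\K\le C_1\rho_-|\kappa|_{s-3/2}^2$. Since $|\kappa|_{s-3}\le C$ on $\cS$, interpolation gives
\begin{equation}\label{interp}
\rho_-|\kappa|_{s-3/2}^2\le
\begin{cases}
(\e^2|\kappa|_{s-1}^2)^{3/4}\,|\kappa|_{s-3}^{1/2}\le C\E^{3/4}&\text{if }\rho_-\le\e^{3/2},\\[2pt]
c_0\,\e|\kappa|_{s-1}|\kappa|_{s-2}\le Cc_0a_0^{-1/2}\E&\text{if }\rho_-\le c_0\e .
\end{cases}
\end{equation}
If $c_0$ is small, then $\K\le\frac14\E+C_1$ in both cases. Since $\K(0)\ge0$, we obtain
\begin{equation}\label{Eineq}
\E(t)\le\tfrac43\E(0)+C_1 .
\end{equation}
Both $\E(0)$ and $\cL(0)$ are bounded in terms of $M_0$, so Proposition \ref{coercive} gives $\M(t)\le C_0$. Consequently $I(t)\le tQ(C_0)$. By continuity, the interval contains $[0,\min\{T,T_1\}]$ with $T=\iota/(2Q(C_0))$. This proves \eqref{uniform}.

\subsubsection{Comparison with the energy $E$}\label{compare}

Let $s=3k$ and $\rho_-\le\e^{3/2}$. To deduce \eqref{ineq} we show that $\bar\rho^{2k}E_S$ and $\E$ agree up to lower-order terms.

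Let $\N_\pm f$ be the outward normal derivative of the extension of $f$ with least Dirichlet energy, and put $R_\pm=\N_\pm-\Lambda$. By Lemma \ref{green}(a), $R_\pm$ is bounded on $H^{1/2}$ and on $H^{s-5/2}$. By \eqref{ell}, it maps $H^{s-1/2}$ to $H^{s-3/2}$. Interpolation gives
\[
|R_\pm f|_\sigma\le C|f|_{\sigma+1/2}\qquad(0\le\sigma\le s-2).
\]
In the definition of $\bar\N f$, normalize $\phi_-$ to have mean zero on $S$. It solves $(\rho_+\N_-+\rho_-\N_+)\phi_-=-\N_+f$. Pairing with $\phi_-$ gives $|\phi_\pm|_{1/2}\le C|f|_{1/2}$. Substituting $\N_\pm=\Lambda+R_\pm$ then gains half a derivative at a time, up to $|\phi_\pm|_\sigma\le C|f|_\sigma$ for $\frac12\le\sigma\le s-1$. Since $\bar\rho\bar\N f=\Lambda f+\rho_+R_+\phi_+-\rho_-R_-\phi_-$, we conclude that
\[
|(\bar\rho\bar\N-\Lambda)f|_\sigma\le C|f|_{\sigma+1/2}\qquad(0\le\sigma\le s-2).
\]

Replace the factors $\bar\rho\bar\N$ by $\Lambda$, and $-\Delta_S$ by $\Lambda^2$, one at a time. This gives
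\[
|\bar\rho^kg-h|_\sigma\le C|\kappa|_{s-5/2+\sigma}\quad(\sigma=0,1),\qquad
|\bar\rho^{k-1}g'-\Lambda^{-1}w_+|_{1/2}\le C|D_+\kappa|_{s-3}.
\]
Lemma \ref{green}(a) with $j=1$ also gives $\big|(w,w)_\pm-|w|_{-1/2}^2\big|\le C|w|_{-1/2}|w|_{-3/2}$. Therefore
\[
|\bar\rho^{2k}E_S-\E|\le C\Big(|D_+\kappa|_{s-5/2}|D_+\kappa|_{s-3}+\e^2|\kappa|_{s-1}|\kappa|_{s-3/2}+\rho_-\la ah,h\ra+\la a,|h|+1\ra_*\Big),
\]
where the last term stands for $\la ah,h\ra^{1/2}\|a\|_{L^\infty}^{1/2}+\|a\|_{L^\infty}$.

We have $\|a\|_{L^\infty}\le C_1$. At $t=0$ this follows from the $W^{2,p}$ estimate for $p^\star$, because $H^{s-5/2}\subset L^{2p}$ for some $p>n$; afterwards $a\circ\gamma_t$ changes by at most $1$. Now interpolate with the bounds $|D_+\kappa|_{s-9/2}\le C\|v_+\|_{s-2}\le C_1$ and $|\kappa|_{s-3}\le C$, and use \eqref{interp}. We get
\[
|\bar\rho^{2k}E_S-\E|\le C_1(1+\E)^{7/8}\le\tfrac14\E+C_1 .
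\]
With \eqref{Eineq}, this yields $E_S(t)\le\frac54\cdot\frac43\cdot\frac43\,E_S(0)+C_1\le3E_S(0)+C_1$. It also bounds $E_S(0)$ in terms of $M_0$. Each vorticity term in \eqref{EP} grows by at most $1$. After enlarging $C_0$, \eqref{ineq} follows. \qed

\subsection{Proof of Corollary \ref{conv}}\label{limit}

By Theorem \ref{main}, $u^m$ and $\partial_tu^m$ are bounded in $H^s$, and $\partial_t^2u^m=-(\nabla p^\star+\nabla q_0)\circ u^m$ is bounded in $H^{s-2}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1_tH^{s'}$ for all $s'<s$.

Lemma \ref{pressure} gives $\|q_0\|_{s-1}\to0$. The function $p^\star\circ u^m$ solves a Dirichlet problem on $\Omega_0^+$ whose coefficients and right side converge uniformly. So the limit $u$ is the flow of a classical solution of \eqref{E0}. For this solution $a\ge a_0/2$, the interface is bounded in $C^2$, and $v_+$ and $D_+p^\star$ are Lipschitz in space. Such solutions are unique by the uniqueness theorem of \cite{IPTT}, so the whole sequence converges.

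It remains to prove that $u^m\to u$ in $H^s$. The field $z=(u^m-u)\circ u^{-1}$ is bounded in $H^s$ and tends to $0$ in $H^{s'}$. We estimate it by Lemma \ref{divcurl}.
\begin{itemize}
\item From $\det(I+\nabla z)=1$ we get $\|\dive z\|_{s-1}\le C\|\nabla z\|_{L^\infty}\|z\|_s\to0$.
\item The curvature of $(\id+z)(S_t)$, pulled back to $S_t$, equals $\kappa+\kappa'[z]$ up to an error at most $C|\delta z|_{s-5/2}\to0$ in $H^{s-5/2}$. It is bounded in $H^{s-2}$ and tends to $\kappa$ in $H^{s-3}$. Hence $|\kappa'[z]|_{s-5/2}\to0$.
\item Cauchy's invariant $\sum_ld(\partial_tu_l)\wedge du_l$ is constant in time, and is the same for $u^m$ and $u$. With $Z=u^m-u$, this gives
\[
\partial_t\sum_ldZ_l\wedge du_l=\sum_ldZ_l\wedge d\big(\partial_tu_l+\partial_tu_l^m\big).
\]
The form differentiated on the left is the pullback of $\curl z$. Hence $\|\curl z\|_{s-1}\le C\int_0^t\|z\|_s\,dt'$.
\end{itemize}
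Thus $\|z\|_s\le o(1)+C\int_0^t\|z\|_s\,dt'$, and Gronwall's lemma completes the proof. \qed

\appendix
\section{Supporting material for the proofs}

\subsection{Standard estimates}

Every $S\in\cS$ is the image of one smooth hypersurface under a diffeomorphism of $\R^n$ which, together with its inverse, is bounded in $\id+H^s$. In particular $S$ is bounded in $C^2$, has a tubular neighbourhood of uniform width, and satisfies $|N|_{s-3/2}+|\Pi|_{s-5/2}\le C$. The following facts hold uniformly in $\cS$. See \cite[Ch.~13]{Ta} for products, and \cite[Section 3]{CS} for elliptic regularity with Sobolev coefficients.

\begin{itemize}
\item For $\frac32-s\le\sigma\le s-\frac12$, the norm $|\cdot|_\sigma$ is equivalent to the $H^\sigma$ norm in charts. The operator $\delta$ maps $H^{\sigma+1}$ to $H^\sigma$ for $|\sigma|\le s-\frac32$. For $1\le j\le s$, the trace $H^j(\Omega^\pm)\to H^{j-1/2}(S)$ is bounded and has a bounded right inverse.

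\item In that range of indices, $|fg|_\sigma\le C|f|_m|g|_\sigma$ if $m>\frac{n-1}2$ and $|\sigma|\le m$. In $\Omega^\pm$, we have $\|FG\|_j\le C\|F\|_{j_1}\|G\|_{j_2}$ if $0\le j\le j_1,j_2$ and $j_1+j_2-j>\frac n2$. We also use Moser's tame estimates for products, commutators and smooth functions of a Sobolev function.

\item For $2\le j\le s$, a weak solution with $\nabla F\in L^2(\Omega^\pm)$ satisfies
\begin{equation}\label{ell}
\|\nabla F\|_{j-1}\le C\Big(\|\Delta F\|_{j-2}+\|\nabla F\|_0+\min\big\{|F|_{j-1/2},\,|\partial_NF|_{j-3/2}\big\}\Big).
\end{equation}
In $\Omega^+$ one also has $\|F\|_j\le C(\|\Delta F\|_{j-2}+|F|_{j-1/2})$. The exterior case of \eqref{ell} reduces to the bounded case by a cutoff.

\item In $\Omega^+$, a function vanishing on $S$ satisfies $\|F\|_{W^{2,p}}\le C_p\|\Delta F\|_{L^p}$ for $1<p<\infty$ \cite[Ch.~9]{GT}. This is used only in Section \ref{compare}.
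\end{itemize}

\subsection{Tangential calculus}

Let $D=D_\pm$ and $v=v_\pm$, and sum over repeated indices. Differentiating $\delta_i=\partial_i-N_i\partial_N$ gives the classical rules (compare \cite[Ch.~10]{Gi})
\begin{equation}\label{rules}
\begin{gathered}
DN_i=-N\cdot\delta_iv,\qquad[D,\delta_i]=\big(N_i\,N\cdot\delta_kv-\delta_iv_k\big)\delta_k,\\
[\delta_l,\delta_i]=(N_l\Pi_{ik}-N_i\Pi_{lk})\delta_k,
\end{gathered}
\end{equation}
\begin{equation}\label{split}
\Delta F=\Delta_SF+\kappa\,\partial_NF+\nabla^2F(N,N)\qquad\text{on }S .
\end{equation}
Since $\kappa=\delta\cdot N$ and $\Pi$ is symmetric, \eqref{rules} implies $\Delta_SN=\delta\kappa-|\Pi|^2N$ and
\begin{equation}\label{kprime}
D\kappa=\kappa'[v],\qquad\text{where}\quad\kappa'[z]:=-N\cdot\Delta_Sz-2\Pi:\delta z=-\Delta_S(N\cdot z)+z\cdot\Delta_SN .
\end{equation}

\begin{lem}[\bf Commutators]\label{comm}
Let $L$ be multiplication by a function, in which case set $\mu=0$, or one of $\delta_l,D_+,D_-$, in which case set $\mu=1$. Let $c$ denote the coefficients of the operators $[L,\delta_i]$, which are tangential and of order $\mu$. Suppose that $j\ge2$ is an integer, and
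\[
\tfrac{n-1}2<m\le s-\tfrac32,\qquad\tfrac12-m\le\sigma\le m+1-j .
\]
Then, uniformly in $\theta\in[0,1]$,
\[
|[L,P_j]f|_\sigma\le C|c|_m|f|_{\sigma+j+\mu-1}.
\]
\end{lem}

\begin{proof}
Put $A=\Lambda^2$. From $[L,A]=-\delta_i[L,\delta_i]-[L,\delta_i]\delta_i$ and the product estimate,
\begin{equation}\label{LA}
|[L,A]f|_\tau\le C|c|_m|f|_{\tau+\mu+1}\qquad(-m\le\tau\le m-1).
\end{equation}
For $\theta=0$ and $j=2l$, the claim follows from $[L,A^l]=\sum_{i<l}A^i[L,A]A^{l-1-i}$.

For $j=2l+1$ we write $[L,\Lambda^j]=[L,\Lambda]A^l+\Lambda[L,A^l]$, and it remains to estimate $[L,\Lambda]$. Let $G_\lambda=(A+\lambda^2)^{-1}$. The formula $\Lambda=\frac2\pi\int_0^\infty AG_\lambda\,d\lambda$ gives
\[
[L,\Lambda]=\frac2\pi\int_0^\infty\lambda^2G_\lambda[L,A]G_\lambda\,d\lambda .
\]
For $L=D_\pm$ this is the time derivative of that formula in Lagrangian coordinates. By the spectral theorem, $\int_0^\infty\lambda^2|G_\lambda f|_{\tau+1/2}^2\,d\lambda=\frac\pi4|f|_\tau^2$. So \eqref{LA} with $\tau=\sigma-\frac12$ and the Cauchy--Schwarz inequality give
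\[
|\la[L,\Lambda]f,g\ra|\le C|c|_m|f|_{\sigma+\mu}|g|_{-\sigma}.
\]
This settles the case $\theta=0$.

Finally, with $J=(1+\theta A)^{-1}$,
\[
[L,P_j]=J[L,\Lambda^j]-J[L,A]\,\theta J\Lambda^j .
\]
Uniformly in $\theta$, the operator $J$ has order $0$ and $\theta J$ has order $-2$. The last term is therefore covered by \eqref{LA} with $\tau=\sigma$.
\end{proof}

\end{document}
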